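\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Open Problem]{open}

\newcommand{\mimw}{\mathrm{mimw}}
\newcommand{\simw}{\mathrm{simw}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tin}{\mathrm{tree}\textnormal{-}\alpha}
\newcommand{\tmu}{\mathrm{tree}\textnormal{-}\mu}

\title{Tight Bounds for Tree-Independence Number in Terms of Sim-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
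We study how large the tree-independence number of a graph of sim-width at most $s$ can be. For arbitrary graphs, we show that it is at most $28s\beta$, where $\beta$ is the largest average degree of an induced bipartite subgraph, and that this is tight up to a constant factor. For $K_{a,b}$-free graphs with $2\le a\le b$, we prove the bound $b\,(Cs/\log s)^a$, where $C$ is an absolute constant. For fixed $a$, this is tight up to a constant factor whenever $\log s\le b\le s^{O(1)}$. For $K_{t,t}$-free graphs with $t$ fixed, it gives $O((s/\log s)^t)$, improving the bound $O(s^{2t^2-2t})$ of Niu and Wang. For fixed $s$, we obtain a bound polynomial in $t$. More generally, we show that the largest tree-independence number of a $K_{t,t}$-free graph of sim-width at most $s$ is $\binom{s+t}{t}^{\Theta(1)}$, uniformly in $s$ and $t$. All our bounds also hold for mim-width, and so they strengthen a theorem of Brettell, Munaro, Paulusma and Yang.
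\end{abstract}

\section{Introduction}\label{sec:intro}

Tree-independence number ($\tin$) and sim-width ($\simw$) are two width parameters that can stay small on dense graphs. The first limits the independent sets inside the bags of a tree decomposition. The second limits the induced matchings across the cuts of a branch decomposition. Every graph $G$ satisfies $\simw(G)\le\tin(G)$, and also $\simw(G)\le\mimw(G)$, where $\mimw$ denotes mim-width (see Section~\ref{s-pre} for definitions). There is no bound in the other direction, as the biclique $K_{t,t}$ has mim-width~$1$ and tree-independence number~$t$. It is now known that large induced bicliques are the only reason for this, which leaves the quantitative question:

\medskip
\noindent
{\it How large can the tree-independence number be, given the sim-width and an excluded induced biclique?}

\medskip
\noindent
We call a graph \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. For integers $s\ge1$ and $b\ge a\ge1$, we let
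\[
f_{a,b}(s)=\sup\{\tin(G): G \text{ is $K_{a,b}$-free and } \simw(G)\le s\}.
\]

Brettell, Munaro, Paulusma and Yang~\cite{BMPY25} proved that every $K_{a,b}$-free graph $G$ with $\mimw(G)<k$ satisfies
\begin{equation}\label{e-bmpy}
\tin(G)<6\,(2^{a+k-1}+bk^{a+1}).
\end{equation}
They asked whether the exponential dependence on the mim-width and on the size of the biclique is needed, and whether mim-width can be replaced by sim-width, that is, whether $f_{t,t}(s)$ is finite.

The next results concerned induced matching treewidth ($\tmu$), a parameter that satisfies $\simw(G)\le\tmu(G)+1$~\cite{BKR23}. Abrishami et al.~\cite{ABC25} showed that $K_{t,t}$-free graphs with $\tmu(G)\le\mu$ have bounded tree-independence number. Alon, Milani\v{c} and Rz\k{a}\.zewski~\cite{AMR25} obtained the bound $O_t(\mu^{3t^2+1})$, and they used a random bipartite graph to show that the bound must be exponential when $\mu=t$.

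The finiteness of $f_{t,t}(s)$ was established by Niu and Wang~\cite{NW26} and, independently, by Nikabadi and Rz\k{a}\.zewski~\cite{NR26a}. Both proofs use work of Hajebi and Spirkl~\cite{HS26}. To our knowledge, the best bound so far is that of Niu and Wang:
\begin{equation}\label{e-nw}
f_{t,t}(s)=O_t\big(s^{2t^2-2t}\big).
\end{equation}
For fixed $s$, their estimate is at least exponential in $t^2$. Under the stronger assumption $\tmu(G)\le\mu$, they also proved a bound of the form $t^{O_\mu(1)}$. For stars, Nikabadi and Rz\k{a}\.zewski~\cite{NR26b} proved the linear bound $f_{1,b}(s)=O(bs)$.

\subsection{Our Results}\label{s-results}

We give one result for all graphs, followed by upper and lower bounds on $f_{a,b}(s)$. Logarithms are natural throughout.

\subsubsection{General Graphs}

Let $\beta(G)$ be the largest average degree of an induced bipartite subgraph of $G$. In Section~\ref{s-general} we show that sim-width and $\beta$ together determine the tree-independence number up to squaring.

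\begin{restatable}{theorem}{tproduct}\label{t-product}
Every graph $G$ with at least one edge satisfies
\[
\max\{\simw(G),\,\beta(G)/2\}\ \le\ \tin(G)\ \le\ 28\,\simw(G)\,\beta(G).
\]
Moreover, for all integers $s\ge1$ and $d\ge4$, there is a bipartite graph of mim-width at most $s$, maximum degree at most $d$ and tree-independence number at least $sd/128$.
\end{restatable}

The upper bound is therefore optimal up to the constant. A $K_{1,b}$-free graph has $\beta<b$, so Theorem~\ref{t-product} extends the linear bound of~\cite{NR26b}, with a larger constant, to graphs that may contain arbitrarily large induced stars.

\subsubsection{$K_{a,b}$-Free Graphs}

Our main result, proved in Section~\ref{s-upper}, improves both \eqref{e-bmpy} and \eqref{e-nw}.

\begin{restatable}{theorem}{tupper}\label{t-upper}
There is an absolute constant $C$ such that the following hold for all integers $s\ge1$ and $b\ge a\ge1$.
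\begin{enumerate}[label=\textup{(\roman*)}]
\item If $m=\min\{a,s\}$ and $\ell=\max\{a,s\}$, then $f_{a,b}(s)\le 2^{12}\,b\,(88\ell/m)^m$.
\item If $a\ge2$ and $s\ge2$, then $f_{a,b}(s)\le b\,(Cs/\log s)^a$.
\end{enumerate}
\end{restatable}

In particular, $f_{t,t}(s)=O_t((s/\log s)^t)$ for $t\ge 2$, and $f_{t,t}(s)=O_s(t^{s+1})$.

\subsubsection{Tightness}

In Section~\ref{s-lower} we complement Theorem~\ref{t-upper} with lower bounds.

\begin{restatable}{theorem}{ttight}\label{t-tight}
The following hold, and all lower bounds are attained by bipartite graphs of mim-width at most $s$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Fix $a\ge2$ and $\gamma>0$. For all sufficiently large $s$ and all $b$ with $\log s\le b\le s^\gamma$,
\[
f_{a,b}(s)=\Theta_{a,\gamma}\big(b\,(s/\log s)^a\big).
\]
\item For all $s\ge1$ and $t\ge2$,
\[
2^{-7}\binom{s+t}{t}^{1/10}\ \le\ f_{t,t}(s)\ \le\ 2^{12}\binom{s+t}{t}^{9}.
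\]
\item For fixed $b\ge a\ge2$, we have $f_{a,b}(s)=\Omega\big((s/\log s)^{ab/(a+b-1)}\big)$. For fixed $s$, we have $f_{t,t}(s)=\Omega\big((t/\log t)^{s/2}\big)$.
\end{enumerate}
\end{restatable}

By (i), the linear factor $b$, the exponent $a$ and the power of the logarithm in Theorem~\ref{t-upper}(ii) are all correct. By (ii), we know $\log f_{t,t}(s)$ up to a constant factor in the entire range of $s$ and $t$.

We do not determine the exact exponent of $s$ when both sides of the biclique are fixed. For $K_{t,t}$, our bounds place it between $t^2/(2t-1)$ and $t$. We show in Section~\ref{s-con} that a matching lower bound would imply that the K\H{o}v\'ari--S\'os--Tur\'an exponent for $K_{t,t}$ is optimal.

\subsection{Consequences of Theorems~\ref{t-upper} and~\ref{t-tight}}

The \emph{induced biclique number} of $G$ is the largest $t$ such that $G$ has an induced $K_{t,t}$. It is a lower bound on $\tin(G)$.

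\begin{corollary}\label{c-poly}
For every fixed $s$, a graph of sim-width at most $s$ and induced biclique number $t\ge1$ has tree-independence number $O(t^{s+1})$. The exponent cannot be replaced by a number smaller than $s/2$, even for graphs of mim-width at most $s$.
\end{corollary}

This extends the bound $t^{O_\mu(1)}$ of~\cite{NW26} from induced matching treewidth to sim-width, with an explicit exponent of the right order. It also shows that the dependence on the biclique in~\eqref{e-bmpy} can be made polynomial for every fixed mim-width.

Our upper bounds apply to graphs with $\tmu(G)\le\mu$ on taking $s=\mu+1$. Each graph used for Theorem~\ref{t-tight} either has no induced matching of size $s+1$ or has treewidth less than $s$, so it has induced matching treewidth at most $s$. Hence the orders of magnitude in Theorem~\ref{t-tight}(i) and~(ii) are also correct for this parameter.

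Finally, let $k$ be either of the bounds in Theorem~\ref{t-upper}. On an $n$-vertex $K_{a,b}$-free graph of sim-width at most $s$, the algorithm of Dallard et al.~\cite{DFGKM24} finds a tree decomposition of independence number at most $8k$ in time $2^{O(k^2)}n^{O(k)}$. It does not need a branch decomposition as input.

\section{Preliminaries}\label{s-pre}

All graphs are finite and simple. For $U\subseteq V(G)$, we write $\alpha(U)$ for the independence number of $G[U]$. For disjoint $U,W\subseteq V(G)$, we write $e(U,W)$ for the number of edges between them. Two edges \emph{conflict} if an endpoint of one is equal or adjacent to an endpoint of the other; in particular, every edge conflicts with itself. An \emph{induced matching} is a set of edges in which no two distinct edges conflict. A \emph{cover} of $F\subseteq E(G)$ is a set of vertices that meets every edge of $F$. Note that a $K_{a,b}$ subgraph of a bipartite graph is always induced.

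A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree, so that each edge lies in a bag and the nodes whose bags contain a given vertex form a non-empty subtree. Its \emph{independence number} is the maximum of $\alpha(S)$ over its bags $S$, and $\tin(G)$ is the least independence number of a tree decomposition of $G$. The parameter $\tmu(G)$ is defined in the same way, with $\alpha(S)$ replaced by the largest size of an induced matching whose edges all meet $S$. We use two standard facts about tree decompositions of a non-empty graph $G$. There is a bag $S$ such that each component of $G-S$ has at most $|V(G)|/2$ vertices, and there is a vertex whose closed neighbourhood is contained in a bag.

A \emph{branch decomposition} of $G$ is a subcubic tree whose leaves are identified with $V(G)$. Deleting an edge of the tree partitions $V(G)$ into two sets $A$ and $B$. We call $(A,B)$ a \emph{cut} of the decomposition, and the edges of $G$ between $A$ and $B$ its \emph{crossing edges}. We have $\simw(G)\le s$ if there is a branch decomposition in which the crossing edges of no cut contain an induced matching of $G$ of size $s+1$. For $\mimw(G)\le s$, we forbid such matchings that are induced in the bipartite graph formed by the crossing edges. Every ordering of $V(G)$ gives a branch decomposition in which each cut splits off either one vertex or an initial segment.

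Neither $\tin$ nor $\simw$ increases on taking induced subgraphs. We also have $\simw(G)\le\tin(G)\le\tw(G)+1$ and $\mimw(G)\le\tw(G)+1$, where $\tw$ denotes treewidth; see~\cite{BMPY25} for references. We need two more classical results.

\begin{lemma}[Sauer~\cite{Sau72}, Shelah~\cite{She72}]\label{l-sauer}
Let $\mathcal F$ be a family of subsets of an $n$-set and let $1\le s\le n$. If there is no $(s+1)$-set $R$ such that every subset of $R$ has the form $R\cap F$ with $F\in\mathcal F$, then $|\mathcal F|\le(en/s)^s$.
\end{lemma}

\begin{lemma}[Ajtai, Koml\'os and Szemer\'edi~\cite{AKS80}; see also~\cite{She83}]\label{l-aks}
There is a constant $c_0>0$ such that, for every $d\ge2$, every triangle-free graph on $n$ vertices with average degree at most $d$ has an independent set of size at least $c_0n(\log d)/d$.
\end{lemma}

\section{General Graphs: The Proof of Theorem~\ref{t-product}}\label{s-general}

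As in~\cite{NW26}, we look for a cover of small independence number for the crossing edges of each cut. The difference lies in how the cover is found. Niu and Wang first bound the matchings whose two sides are both independent, and then pass from such matchings to covers; each step raises the bound to a power. We work instead with a fractional version of these matchings. Passing to a cover then costs only a factor of~$2$.

\subsection{From Covers to Tree Decompositions}

The following lemma appears in~\cite{NW26} with the bound $8k+1$. We include a direct proof, which follows the usual recursive construction from separators (compare~\cite{DFGKM24}).

\begin{lemma}\label{l-transfer}
Let $k\ge1$. If $G$ has a branch decomposition in which the crossing edges of every cut have a cover $S$ with $\alpha(S)\le k$, then $\tin(G)\le7k$.
\end{lemma}

\begin{proof}
We may assume that $k$ is an integer. We show by induction on $|U|$ that, whenever $W\subseteq U\subseteq V(G)$ and $\alpha(W)\le6k$, the graph $G[U]$ has a tree decomposition of independence number at most $7k$ with a bag containing $W$.

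If $\alpha(U)\le7k$, one bag suffices. Otherwise, add vertices of $U$ to $W$ until $\alpha(W)=6k$, and let $I\subseteq W$ be an independent set of size $6k$. Some cut $(A,B)$ has at least $2k$ vertices of $I$ on each side. Indeed, if not, orient each edge of the tree away from the side with fewer than $2k$ vertices of $I$. Counting at a sink then gives $|I|<6k$. Take a cover of the crossing edges of $(A,B)$ with independence number at most $k$, and let $S$ be its intersection with $U$. Put
\[
U_A=(U\cap A)\cup S\qquad\text{and}\qquad W_A=(W\cap A)\cup S,
\]
and define $U_B$ and $W_B$ similarly.

The set $(I\cap B)\setminus S$ is an independent subset of $W$ of size at least $k$, and it has no neighbour in $(W\cap A)\setminus S$. Hence $\alpha((W\cap A)\setminus S)\le5k$, and so $\alpha(W_A)\le6k$. The same set shows that $U_A\ne U$. By induction, $G[U_A]$ has a suitable decomposition with a bag containing $W_A$, and likewise for $B$. Join these two bags to a new bag $W\cup S$, whose independence number is at most $7k$. Since $U_A\cap U_B=S$ and every edge of $G[U]$ lies in $U_A$ or in $U_B$, we obtain the required decomposition.
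\end{proof}

\subsection{Fractional Packings}

Let $F\subseteq E(G)$. A \emph{packing} of $F$ is a vector $z\in\mathbb R_{\ge0}^F$ for which there is a random independent set $I$ of $G$ with
\begin{equation}\label{e-packing}
\sum_{e\in F:\,v\in e}z_e\ \le\ \Pr(v\in I)\qquad\text{for every }v\in V(G).
\end{equation}
The \emph{weight} of $z$ is $\sum_e z_e$, and $\nu^*(F)$ denotes the largest weight of a packing of $F$. The restriction of a packing to $F'\subseteq F$ is a packing of $F'$. Rounding a linear program with one constraint for each independent set, as we do next, is an idea also used by Dallard et al.~\cite{DFGKM24} to compute separators.

\begin{lemma}\label{l-duality}
Every $F\subseteq E(G)$ has a cover $S$ with $\alpha(S)\le2\nu^*(F)$.
\end{lemma}

\begin{proof}
The number $\nu^*(F)$ is the optimum of the following linear program, where $I$ ranges over the independent sets of $G$:
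\[
\max\Big\{\sum_{e\in F}z_e\ :\ \sum_{e\ni v}z_e\le\sum_{I\ni v}\lambda_I\ \text{ for all } v,\quad \sum_I\lambda_I=1,\quad z,\lambda\ge0\Big\}.
\]
It is feasible and bounded, and its dual is
\[
\min\Big\{y\ :\ w_u+w_v\ge1\ \text{ for all } uv\in F,\quad \sum_{v\in I}w_v\le y\ \text{ for all } I,\quad w\ge0\Big\}.
\]
Take a dual solution with $y=\nu^*(F)$. Then $S=\{v:w_v\ge1/2\}$ covers $F$, and every independent set $I\subseteq S$ satisfies $|I|/2\le y$.
\end{proof}

To bound $\nu^*(F)$, we only need to know how many edges can join two independent sets. For independent sets $I$ and $J$, not necessarily disjoint, let $e^+(I,J)$ be the number of pairs $(u,v)\in I\times J$ with $u=v$ or $uv\in E(G)$. A vertex of $I\cap J$ has no neighbour in $I\cup J$, so
\begin{equation}\label{e-plus}
e^+(I,J)=|I\cap J|+e(I\setminus J,\,J\setminus I).
\end{equation}
For $\varepsilon,D\ge0$, we call $G$ \emph{$(\varepsilon,D)$-sparse} if all independent sets $I$ and $J$ satisfy
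\[
e^+(I,J)\le\varepsilon|I||J|+D(|I|+|J|).
\]

\begin{lemma}\label{l-conflict}
Let $G$ be $(\varepsilon,D)$-sparse and let $z$ be a packing of $F\subseteq E(G)$ of weight $Z$. Then
\[
\sum_{\substack{(e,f)\in F\times F\\ e\text{ conflicts with }f}}z_ez_f\ \le\ 4\varepsilon Z^2+4DZ.
\]
\end{lemma}

\begin{proof}
Let $x_v=\sum_{e\ni v}z_e$. By deleting each vertex from the random independent set $I$ with a suitable probability, we may assume that $\Pr(v\in I)=x_v$ for every $v$. Then $\mathbb E|I|=2Z$. Let $J$ be an independent copy of $I$. If $e$ conflicts with $f$, then there are $u\in e$ and $v\in f$ with $v\in N[u]$. Hence the sum in the statement is at most
\[
\sum_{u}\sum_{v\in N[u]}x_ux_v=\mathbb E\,e^+(I,J)\le\varepsilon(2Z)^2+D(2Z+2Z).\qedhere
\]
\end{proof}

\begin{proposition}\label{p-sparse}
Let $s\ge1$ be an integer, let $0\le\varepsilon<1/4$ and let $D\ge1/2$. If $G$ is $(\varepsilon,D)$-sparse and $\simw(G)\le s$, then $\tin(G)\le56\,sD\,(1-4\varepsilon)^{-s}$.
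\end{proposition}

\begin{proof}
By Lemmas~\ref{l-transfer} and~\ref{l-duality}, it is enough to prove the following for every $j\ge0$. If $F\subseteq E(G)$ contains no induced matching of size $j+1$, then $\nu^*(F)\le4jD(1-4\varepsilon)^{-j}$.

We use induction on $j$. If $j=0$, then $F$ is empty. Let $j\ge1$ and let $z$ be a packing of $F$ of weight $Z>0$. By Lemma~\ref{l-conflict} and averaging, there is $e\in F$ such that the edges conflicting with $e$ have total weight at most $4\varepsilon Z+4D$. The other edges of $F$ contain no induced matching of size $j$, as we could add $e$ to it. Therefore
\[
(1-4\varepsilon)Z-4D\le4(j-1)D(1-4\varepsilon)^{-(j-1)},
\]
which gives $Z\le4jD(1-4\varepsilon)^{-j}$.
\end{proof}

We now have everything needed for Theorem~\ref{t-product}, whose statement we recall.

\tproduct*

\begin{proof}
Write $\beta=\beta(G)$, and note that $\beta\ge1$ and $\simw(G)\ge1$. For independent sets $I$ and $J$, the graph $G[I\triangle J]$ is bipartite. So~\eqref{e-plus} gives
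\[
e^+(I,J)\le|I\cap J|+\tfrac\beta2|I\triangle J|\le\tfrac\beta2(|I|+|J|).
\]
Thus $G$ is $(0,\beta/2)$-sparse, and the upper bound follows from Proposition~\ref{p-sparse}.

We have already noted that $\simw(G)\le\tin(G)$. Every non-empty induced bipartite subgraph has a vertex whose neighbourhood, an independent set, lies in a bag of an optimal tree decomposition. Hence all induced bipartite subgraphs are $\tin(G)$-degenerate, and $\beta\le2\,\tin(G)$.

For the last assertion, take $K_{d,d}$ if $s\le2$. Otherwise, let $n=s-1$ and $w=\lfloor d/4\rfloor$. Replace each vertex of the $n\times n$ grid by an independent set of size $w$, called a \emph{class}, and each edge by a complete bipartite graph. The resulting graph $H$ is bipartite and has maximum degree at most $d$. Order its vertices class by class, following the rows of the grid. In any initial segment, the vertices with a neighbour outside the segment belong to at most $n+1$ classes. Vertices in the same class have the same neighbours, so $\mimw(H)\le n+1=s$.

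Take an optimal tree decomposition of $H$, and a bag $S$ such that each component of $H-S$ has at most $n^2w/2$ vertices. Suppose that $|S|<nw/4$. Then fewer than $n/4$ classes are contained in $S$, so more than $3n/4$ rows and at least one column contain no such class. The vertices of $H-S$ in these rows lie in a single component, and there are more than $3n^2w/4-nw/4\ge n^2w/2$ of them, a contradiction. As $H$ is bipartite, $\tin(H)\ge|S|/2\ge nw/8\ge sd/128$.
\end{proof}

\section{$K_{a,b}$-Free Graphs: The Proof of Theorem~\ref{t-upper}}\label{s-upper}

We prepare three lemmas. The first handles the range $a\le s$, the second the range $a>s$, and the third gains the logarithmic factor. The first is the counting argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST54}, arranged to fit our definition of sparsity.

\begin{lemma}\label{l-kst}
Let $b\ge a\ge1$ and $0<\varepsilon\le1$. Every $K_{a,b}$-free graph is $(\varepsilon,b\varepsilon^{1-a})$-sparse.
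\end{lemma}

\begin{proof}
Let $I$ and $J$ be independent sets, and put $I'=I\setminus J$, $J'=J\setminus I$ and $n=|I'|$. We claim that
\begin{equation}\label{e-kst}
e(I',J')\le(a-1)|J'|+\varepsilon n|J'|+b\varepsilon^{1-a}n.
\end{equation}
This is clear if $n<a$, so assume that $n\ge a$. For $v\in J'$, let $d_v=|N(v)\cap I'|$ and $x_v=\max\{d_v-a+1,0\}/n$. Every $a$-subset of $I'$ has fewer than $b$ common neighbours in $J'$, and so
\[
\sum_{v\in J'}x_v^a\le\sum_{v\in J'}\binom{d_v}{a}\Big/\binom na\le b.
\]
Every $x\ge0$ satisfies $x\le\varepsilon+\varepsilon^{1-a}x^a$. Summing $d_v\le a-1+nx_v$ over $J'$ now gives~\eqref{e-kst}. The lemma follows from~\eqref{e-plus}, because $|I\cap J|+(a-1)|J'|\le a|J|\le b\varepsilon^{1-a}|J|$.
\end{proof}

When $a$ is much larger than $s$, Lemma~\ref{l-kst} is too weak, and we use that excluding an induced matching bounds the VC-dimension. Niu and Wang~\cite{NW26} used the same observation to get a bound of the form $t^{O_s(1)}$ in the next lemma when $a=b=t$.

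\begin{lemma}\label{l-vc}
Let $b\ge a\ge s\ge1$. If $H$ is a $K_{a,b}$-free bipartite graph with no induced matching of size $s+1$, then every matching of $H$ has fewer than $8b(44a/s)^s$ edges.
\end{lemma}

\begin{proof}
Let $n_0=8b(8ea/s)^s$. We first show that if $X$ and $Y$ lie on opposite sides of $H$ and $|X|=|Y|=n\ge n_0$, then $e(X,Y)\le n^2/4$.

Suppose not. Since $n\ge8a$, averaging gives a set $R\subseteq X$ with $|R|=8a$ and $e(R,Y)>2an$. The vertices of $Y$ with fewer than $a$ neighbours in $R$ account for at most $an$ of these edges. Hence more than $n/8$ vertices of $Y$ have at least $a$ neighbours in $R$. Consider the family $\{N(y)\cap R:y\in Y\}$. If its intersections with some $(s+1)$-set included all singletons of that set, then $H$ would have an induced matching of size $s+1$. So, by Lemma~\ref{l-sauer}, the family has at most $(8ea/s)^s$ members. It follows that at least $b$ vertices of $Y$ have the same neighbourhood in $R$, of size at least $a$. This gives a $K_{a,b}$, a contradiction.

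Now let $M$ be a matching with $n\ge n_0$ edges. Its endpoints span at most $n^2/4$ edges. Thus some $xy\in M$ is such that the degrees of $x$ and $y$ in $H[V(M)]$ sum to at most $n/2$. At least $n/2$ edges of $M$ do not conflict with $xy$. Starting from a matching with at least $2^sn_0$ edges, we could select such an edge $s+1$ times, each time discarding the edges that conflict with it. This would produce an induced matching of size $s+1$. Hence every matching has fewer than $2^sn_0\le8b(44a/s)^s$ edges.
\end{proof}

The logarithmic factor comes from the fact that, for $a\ge2$, the edges conflicting with a given edge seldom conflict with each other. We exploit this in a standard way, by sampling until few triangles remain and then applying Lemma~\ref{l-aks} (compare~\cite{AKS99}).

\begin{lemma}\label{l-log}
There are absolute constants $c>0$ and $0<p_0<1$ with the following property. Let $b\ge a\ge2$, let $G$ be $K_{a,b}$-free, and let $F\subseteq E(G)$ satisfy $\nu^*(F)=bp^{-a}$ with $0<p\le p_0$. Then $F$ contains an induced matching of size at least $c\log(1/p)/p$.
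\end{lemma}

\begin{proof}
Let $z$ be a packing of $F$ of weight $Z=bp^{-a}$, and let $\pi=z/Z$, a probability distribution on $F$. For $F'\subseteq F$, let $\kappa(F')$ be the sum of $\pi_e\pi_f$ over all conflicting pairs $(e,f)\in F'\times F'$. For $p\le\varepsilon\le1$, we have $b\varepsilon^{1-a}/Z=p^a\varepsilon^{1-a}\le p^2/\varepsilon$, as $a\ge2$. Applying Lemmas~\ref{l-conflict} and~\ref{l-kst} to the restriction of $z$ to $F'$, we obtain
\begin{equation}\label{e-kappa}
\kappa(F')\le4\varepsilon\,\pi(F')^2+\frac{4p^2}{\varepsilon}\,\pi(F')\qquad\text{for all }F'\subseteq F\text{ and }p\le\varepsilon\le1.
\end{equation}
Let $\Gamma(e)$ be the set of edges of $F$ that conflict with $e$, and let $F_0=\{e\in F:\pi(\Gamma(e))\le16p\}$. Taking $\varepsilon=p$ in~\eqref{e-kappa} gives $\kappa(F)\le8p$, so $\pi(F_0)\ge1/2$ by Markov's inequality. Taking $\varepsilon=\sqrt p$ gives
\[
\kappa(\Gamma(e))\le1088\,p^{5/2}\qquad\text{for every }e\in F_0.
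\]

Let $n=\lceil p^{-6/5}\rceil$, and choose $e_1,\dots,e_n$ independently according to $\pi$ conditioned on $F_0$. The conditioning at most doubles each probability. Let $Q$ be the graph on $\{1,\dots,n\}$ in which distinct $i$ and $j$ are adjacent if $e_i$ conflicts with $e_j$. An independent set of $Q$ corresponds to an induced matching of the same size in $F$.

A given pair is adjacent in $Q$ with probability at most $32p$, and a given triple is a triangle with probability at most $4\cdot1088\,p^{5/2}$. So the expected number of edges is at most $16pn^2$. The expected number of triangles is $O(n^3p^{5/2})=O(np^{1/10})$, which is at most $n/6$ if $p_0$ is small enough. By Markov's inequality, there is an outcome with at most $48pn^2$ edges and at most $n/2$ triangles.

Delete one vertex from each triangle. We are left with a triangle-free graph on at least $n/2$ vertices, with average degree at most $d=192pn$. As $d\ge192\,p^{-1/5}$, Lemma~\ref{l-aks} yields an independent set of size at least
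\[
\frac{c_0\,n\log d}{2d}\ \ge\ \frac{c_0}{1920}\cdot\frac{\log(1/p)}{p}.\qedhere
\]
\end{proof}

We now combine the three lemmas to prove our main result.

\tupper*

\begin{proof}
Let $G$ be a $K_{a,b}$-free graph with $\simw(G)\le s$. We may assume that $G$ has an edge. We distinguish two cases for~(i).

\medskip
\noindent\textbf{Case 1:} $a\le s$.

Let $\varepsilon=a/(8s)$. Since $1-x\ge4^{-x}$ for $0\le x\le1/2$, we have $(1-4\varepsilon)^{-s}\le2^a$. By Lemma~\ref{l-kst} and Proposition~\ref{p-sparse},
\[
\tin(G)\le56\,sb\,(8s/a)^{a-1}\,2^a=7ab\,(16s/a)^a\le7b\,(32s/a)^a.
\]

\noindent\textbf{Case 2:} $a>s$.

Let $K=8b(44a/s)^s$, and let $H$ be an induced bipartite subgraph of $G$ with sides $X$ and $Y$ and at least one edge. Take a branch decomposition of $H$ of sim-width at most $s$, and consider a cut $(A,B)$. Its crossing edges are exactly the edges of the two induced subgraphs
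\[
H[(X\cap A)\cup(Y\cap B)]\qquad\text{and}\qquad H[(X\cap B)\cup(Y\cap A)].
\]
Neither of them has an induced matching of size $s+1$. By Lemma~\ref{l-vc} and K\H{o}nig's theorem, each has a vertex cover of size less than $K$. Lemma~\ref{l-transfer} gives $\tin(H)\le14K$, and the lower bound in Theorem~\ref{t-product} then gives $\beta(H)\le28K$. Hence $\beta(G)\le28K$. By the upper bound in Theorem~\ref{t-product} and the inequality $s\le2^{s-1}$,
\[
\tin(G)\le784\,sK\le2^{12}\,b\,(88a/s)^s.
\]

To prove~(ii), let $F$ be the set of crossing edges of a cut in a branch decomposition of $G$ of sim-width at most $s$. Write $\nu^*(F)=bx^a$ with $x\ge0$. By Lemma~\ref{l-log}, either $x<1/p_0$ or $cx\log x\le s$. In the second case, either $x\le\sqrt s\le s/\log s$, or $\log x\ge\frac12\log s$ and so $x\le2s/(c\log s)$. In all cases $x\le C's/\log s$, for an absolute constant $C'\ge1$. Lemmas~\ref{l-transfer} and~\ref{l-duality} give $\tin(G)\le14b(C's/\log s)^a$, and we may take $C=4C'$.
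\end{proof}

\section{Tightness: The Proof of Theorem~\ref{t-tight}}\label{s-lower}

Our main examples are random bipartite graphs. Alon, Milani\v{c} and Rz\k{a}\.zewski~\cite{AMR25} used such a graph with edge probability $1/2$ for the case $s=t$. We adapt their argument to arbitrary edge probabilities and add a deletion step.

\begin{lemma}\label{l-random}
Let $s\ge1$, $b\ge a\ge1$ and $N\ge32s$ be integers. Suppose that $0<p<1$ satisfies
\[
(1-p)^s\le N^{-2}\qquad\text{and}\qquad\binom Na\binom Nb\,p^{ab}\le\frac N{80}.
\]
Then there is a $K_{a,b}$-free bipartite graph with no induced matching of size $s+1$, mim-width at most $s$ and tree-independence number at least $N/10$.
\end{lemma}

\begin{proof}
Let $G$ be a bipartite graph with sides $X$ and $Y$ of size $N$, in which each edge is present independently with probability $p$. The expected number of induced matchings of size $s+1$ is at most
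\[
\binom N{s+1}^2(s+1)!\,(1-p)^{s(s+1)}\le\frac1{(s+1)!}\le\frac12.
\]
The expected number of copies of $K_{a,b}$ is at most $N/40$, so there are more than $N/10$ copies with probability at most $1/4$. The probability that some $X'\subseteq X$ and $Y'\subseteq Y$, both of size at least $N/8$, have no edge between them is at most
\[
4^N(1-p)^{N^2/64}\le4^NN^{-N^2/(32s)}\le(4/N)^N<1/4.
\]
We may therefore fix a graph $G$ with no induced matching of size $s+1$, at most $N/10$ copies of $K_{a,b}$, and no such pair $X',Y'$.

We claim that $\tin(G)\ge N/5$. In an optimal tree decomposition, take a bag $S$ such that each component of $G-S$ has at most $N$ vertices. Group these components into two sets $P$ and $Q$, each with at most $4N/3$ vertices. There is no edge between $P$ and $Q$. So one of $P\cap X$ and $Q\cap Y$ has fewer than $N/8$ vertices, and so does one of $P\cap Y$ and $Q\cap X$. It follows that one of the four sets $P$, $Q$, $X\setminus S$ and $Y\setminus S$ has fewer than $N/4$ vertices. If it is $P$ or $Q$, then $|S|>2N-N/4-4N/3=5N/12$. Otherwise $|S|>3N/4$. In both cases $\alpha(S)\ge|S|/2>N/5$, proving the claim.

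Delete one vertex from each copy of $K_{a,b}$. This lowers the tree-independence number by at most $N/10$. To bound the mim-width of the remaining graph, order its vertices with those of $X$ first. Each cut of the corresponding branch decomposition has a side contained in $X$ or in $Y$. Its crossing edges are then the edges of an induced subgraph of $G$, which has no induced matching of size $s+1$.
\end{proof}

\begin{lemma}\label{l-fixeda}
Fix $a\ge2$ and $\gamma>0$. For all sufficiently large $s$ and all $b$ with $a\le b\le s^\gamma$, there is a $K_{a,b}$-free bipartite graph $G$ with $\mimw(G)\le s$ and
\[
\tin(G)=\Omega_{a,\gamma}\Big(\big(b\,(s/\log s)^a\big)^{b/(a+b-1)}\Big).
\]
\end{lemma}

\begin{proof}
Let
\[
p=\frac{2(a+\gamma)\log s}{s}\qquad\text{and}\qquad N=\Big\lfloor\tfrac1{250}\,(bp^{-a})^{b/(a+b-1)}\Big\rfloor.
\]
We have $ab/(a+b-1)\ge4/3$, so $p<1$ and $N\ge32s$ when $s$ is large. Since $N\le bp^{-a}\le s^{a+\gamma}$, we have $(1-p)^s\le s^{-2(a+\gamma)}\le N^{-2}$. Finally,
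\[
\binom Na\binom Nb\,p^{ab}\le N\cdot N^{a+b-1}\Big(\frac{ep^a}{b}\Big)^b\le N\Big(\frac e{250}\Big)^b\le\frac N{80}.
\]
The result follows from Lemma~\ref{l-random}.
\end{proof}

It remains to choose the parameters for each part of Theorem~\ref{t-tight}.

\ttight*

\begin{proof}
The upper bound in~(i) is Theorem~\ref{t-upper}(ii). For the lower bound, let $L=b(s/\log s)^a$. Since $1\le L\le s^{a+\gamma}$ and $b\ge\log s$, we have
\[
L^{b/(a+b-1)}\ge L\cdot L^{-a/b}\ge e^{-a(a+\gamma)}L,
\]
and Lemma~\ref{l-fixeda} applies. The same lemma with $\gamma=1$ gives the first statement of~(iii).

For the remaining statements, we use the following special case of Lemma~\ref{l-random}. If $t\ge2$, $N\ge32s$ and
\begin{equation}\label{e-sym}
(1-p)^s\le N^{-2}\qquad\text{and}\qquad p^t\le N^{-2},
\end{equation}
then $\binom Nt^2p^{t^2}\le(t!)^{-2}\le N/80$, and so $f_{t,t}(s)\ge N/10$.

For fixed $s$ and large $t$, let $N=\lfloor(t/(s\log t))^{s/2}\rfloor$ and $p=1-N^{-2/s}$. Then $N\ge32s$ and $p^t\le\exp(-tN^{-2/s})\le t^{-s}\le N^{-2}$. Thus~\eqref{e-sym} holds, which completes the proof of~(iii).

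To prove~(ii), let $m=\min\{s,t\}$, $r=\max\{s,t\}/m$ and $B=\binom{s+t}{t}$. Then
\[
(1+r)^m\le B\le(e(1+r))^m\le(4r)^{5m/4}.
\]
Each of $t$, $2^m$ and $r^m$ is at most $B$, so Theorem~\ref{t-upper}(i) gives $f_{t,t}(s)\le2^{12}\,t\,88^mr^m\le2^{12}B^9$.

For the lower bound, let $N=\lfloor(4r)^{m/8}\rfloor$, so that $N\ge B^{1/10}/2$. It suffices to show that $f_{t,t}(s)\ge N/64$.

Suppose first that $N\ge32s$, and let $q=1/(2\sqrt r)$. As $\sqrt r\ge\frac12\log(4r)$, we have
\[
q^m=(4r)^{-m/2}\le N^{-2}\qquad\text{and}\qquad(1-q)^{rm}\le e^{-m\sqrt r/2}\le(4r)^{-m/4}\le N^{-2}.
\]
Hence~\eqref{e-sym} holds with $p=q$ if $t\le s$, and with $p=1-q$ if $t>s$. So $f_{t,t}(s)\ge N/10$.

Suppose now that $N<32s$. It is enough to show that $f_{t,t}(s)\ge s/2$. For $s\le2$, a single edge shows this. For $s\ge3$, subdivide every edge of the $(s-1)\times(s-1)$ grid once. This graph is bipartite and $K_{2,2}$-free, and it has treewidth $s-1$. So its mim-width is at most $s$. Every tree decomposition of it has a bag with at least $s$ vertices, and hence independence number at least $s/2$.
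\end{proof}

\section{Concluding Remarks and Open Problems}\label{s-con}

The main question that we leave open is the exact exponent of $s$ for a fixed biclique.

\begin{open}\label{o-exponent}
Is it true that $f_{t,t}(s)=s^{t-o(1)}$ for every fixed $t\ge2$?
\end{open}

Let $\ex(n,K_{t,t})$ be the largest number of edges in an $n$-vertex graph with no $K_{t,t}$ subgraph. Our method turns any upper bound on this function into an upper bound on $f_{t,t}$.

\begin{proposition}\label{p-turan}
Fix $t\ge2$ and $\gamma>1$. If $\ex(n,K_{t,t})=O(n^{2-1/\gamma})$, then $f_{t,t}(s)=O(s^\gamma)$.
\end{proposition}

\begin{proof}
Let $I$ and $J$ be disjoint independent sets of a $K_{t,t}$-free graph $G$, with $1\le n=|I|\le|J|$. Split $J$ into at most $2|J|/n$ parts of size at most $n$. Each part forms with $I$ a graph with no $K_{t,t}$ subgraph. Hence $e(I,J)\le Kn^{1-1/\gamma}|J|$ for some constant $K$. For every $\varepsilon>0$, comparing $n$ with $(K/\varepsilon)^\gamma$ shows that $Kn^{1-1/\gamma}\le\varepsilon n+K^\gamma\varepsilon^{1-\gamma}$. By~\eqref{e-plus}, the graph $G$ is $(\varepsilon,K^\gamma\varepsilon^{1-\gamma}+1)$-sparse. Now apply Proposition~\ref{p-sparse} with $\varepsilon=1/(8s)$, for which $(1-4\varepsilon)^{-s}\le2$.
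\end{proof}

A positive answer to Open Problem~\ref{o-exponent} would therefore show that the exponent in the bound $\ex(n,K_{t,t})=O(n^{2-1/t})$ of~\cite{KST54} cannot be lowered. As far as we know, this is open for every $t\ge4$. There is no such obstacle for $t=2$, where our bounds on $f_{2,2}(s)$ are $\Omega((s/\log s)^{4/3})$ and $O((s/\log s)^2)$.

When the sim-width is fixed instead, Corollary~\ref{c-poly} leaves a similar gap.

\begin{open}
For fixed $s$, determine the infimum of all $\gamma$ such that $f_{t,t}(s)=O(t^\gamma)$. It lies between $s/2$ and $s+1$.
\end{open}

\begin{thebibliography}{99}

\bibitem{ABC25}
T.~Abrishami, M.~Bria\'nski, J.~Czy\.zewska, R.~McCarty, M.~Milani\v{c}, P.~Rz\k{a}\.zewski and B.~Walczak.
Excluding a clique or a biclique in graphs of bounded induced matching treewidth.
\emph{SIAM Journal on Discrete Mathematics}, 2025. arXiv:2405.04617.

\bibitem{AKS80}
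M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi.
A note on Ramsey numbers.
\emph{Journal of Combinatorial Theory, Series A}, 29:354--360, 1980.

\bibitem{AKS99}
N.~Alon, M.~Krivelevich and B.~Sudakov.
Coloring graphs with sparse neighborhoods.
\emph{Journal of Combinatorial Theory, Series B}, 77:73--82, 1999.

\bibitem{AMR25}
N.~Alon, M.~Milani\v{c} and P.~Rz\k{a}\.zewski.
Induced matching treewidth and tree-independence number, revisited.
arXiv:2511.03864, 2025.

\bibitem{BKR23}
B.~Bergougnoux, T.~Korhonen and I.~Razgon.
New width parameters for independent set: one-sided-mim-width and neighbor-depth.
In \emph{Proceedings of WG 2023}.

\bibitem{BMPY25}
N.~Brettell, A.~Munaro, D.~Paulusma and S.~Yang.
Comparing width parameters on graph classes.
\emph{European Journal of Combinatorics}, 2025. arXiv:2308.05817.

\bibitem{DFGKM24}
C.~Dallard, F.~V.~Fomin, P.~A.~Golovach, T.~Korhonen and M.~Milani\v{c}.
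Computing tree decompositions with small independence number.
In \emph{Proceedings of ICALP 2024}.

\bibitem{HS26}
S.~Hajebi and S.~Spirkl.
Tree-alpha and excluding finitely many graphs.
arXiv:2605.01223, 2026.

\bibitem{KST54}
T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an.
On a problem of K.~Zarankiewicz.
\emph{Colloquium Mathematicum}, 3:50--57, 1954.

\bibitem{NR26a}
A.~Nikabadi and P.~Rz\k{a}\.zewski.
Induced packing treewidth II. Excluding a clique or a biclique.
arXiv:2609.21615, 2026.

\bibitem{NR26b}
A.~Nikabadi and P.~Rz\k{a}\.zewski.
Induced packing treewidth III. Branch decompositions.
arXiv:2611.12358, 2026.

\bibitem{NW26}
M.~Niu and X.~Wang.
Sim-width, induced matching treewidth, and tree-independence number in induced $K_{t,t}$-free graphs.
arXiv:2609.18648, 2026.

\bibitem{Sau72}
N.~Sauer.
On the density of families of sets.
\emph{Journal of Combinatorial Theory, Series A}, 13:145--147, 1972.

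\bibitem{She83}
J.~B.~Shearer.
A note on the independence number of triangle-free graphs.
\emph{Discrete Mathematics}, 46:83--87, 1983.

\bibitem{She72}
S.~Shelah.
A combinatorial problem; stability and order for models and theories in infinitary languages.
\emph{Pacific Journal of Mathematics}, 41:247--261, 1972.

\end{thebibliography}

\end{document}
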